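\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pb}{\textsc{$C_3$-Packing-T}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Triangle packing in tournaments:\\
a randomized kernel with $\O(k\log\log k)$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input of \pb{} is a tournament $\T$ and an integer $k$, and the question is whether $\T$ contains $k$ vertex-disjoint directed triangles. Bessy, Bougeret and Thiebaut gave a kernel with $\O(k)$ vertices for sparse tournaments and asked for one in all tournaments. The best published bound is $k\cdot 2^{\O(\sqrt{\log k})}$ vertices. We give a randomized kernel with $\O(k\log\log k)$ vertices for all tournaments. It never turns a negative instance into a positive one, and it errs on a positive instance with probability at most $1/k$. We also give a deterministic generalised kernel with $\O(k^2)$ bits, whereas $\O(k^{2-\epsilon})$ bits are known to be impossible unless ${\sf NP}\subseteq{\sf coNP/poly}$. Whether the factor $\log\log k$ can be removed is left open.
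\end{abstract}

\section{Introduction and related work}

\subsection*{Tournament}

A \emph{tournament} is a digraph with exactly one arc between any two distinct vertices. A \emph{triangle} is a directed cycle of length three, and a \emph{packing} is a set of pairwise vertex-disjoint triangles. A packing $S$ is \emph{perfect} if its vertex set $V(S)$ contains every vertex. Given a tournament $\T$ and a positive integer $k$, the problem \pb{} asks whether $\T$ has a packing of size $k$. The vertex set of any directed cycle of a tournament contains a triangle, so this is also the problem of finding $k$ vertex-disjoint cycles. The parameter is always $k$. The notions of kernel that we use are recalled in Appendix~\ref{app:def}.

\subsection*{Related work}

\paragraph*{Classical complexity / approximation.}
Bessy, Bougeret and Thiebaut~\cite{BBT} proved that \pb{} is {\sf NP}-hard and that its optimization version is {\sf APX}-hard. Both results hold for \emph{sparse} tournaments, those in which some matching is a feedback arc set. As a special case of \textsc{3-Set Packing}, the problem has a $(\frac43+\epsilon)$-approximation~\cite{Cygan}.

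\paragraph*{Kernelization.}
A kernel with $\O(k^2)$ vertices follows from the work of Abu-Khzam~\cite{AbuKhzam}. In~\cite{BBT} one finds a kernel with $\O(m)$ vertices when a feedback arc set of size $m$ is given, and a kernel with $\O(k)$ vertices for sparse tournaments. The same paper excludes generalised kernels with $\O(k^{2-\epsilon})$ bits unless ${\sf NP}\subseteq{\sf coNP/poly}$. Its main question is whether $\O(k)$ vertices can be reached in all tournaments.

Fomin, Le, Lokshtanov, Saurabh, Thomass\'e and Zehavi~\cite{Fomin} obtained $\O(k^{3/2})$ vertices. Using rainbow matchings, Bessy, Bougeret, Thilikos and Wiederrecht~\cite{BBTW} then obtained $k^{1+\O(1)/\sqrt{\log k}}=k\cdot2^{\O(\sqrt{\log k})}$ vertices. To our knowledge this is the best published bound.

Recently, Sheng and Xiao~\cite{SX} gave a randomized kernel with $\O(k\log^3k)$ elements for \textsc{$d$-Hitting Set}. They hash the elements of an unknown solution and re-encode the instance through a Boolean formula. Our kernel shares this outline and has the same kind of error. Their output is an arbitrary set system, however, while ours must be a tournament. We have to orient every pair of vertices, and most of our work goes into controlling the triangles that this creates.

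\subsection*{Our contributions}

Our main result (Theorem~\ref{thm:main}) is a randomized kernel for \pb{} with $\O(k\log\log k)$ vertices and one-sided error, with no assumption on the tournament. Thus the factor $2^{\O(\sqrt{\log k})}$ of~\cite{BBTW} becomes $\O(\log\log k)$. The output is not a subtournament of the input, and its parameter may be larger than $k$. We also give a deterministic generalised kernel with $\O(k^2)$ bits (Theorem~\ref{thm:bits}). This meets the exponent in the lower bound of~\cite{BBT} with no extra factor. We do not settle the existence of a kernel with $\O(k)$ vertices.

In Section~\ref{sec:layers} we split the tournament into layers of $\O(k)$ vertices, in such a way that some solution uses the layers less and less, at a geometric rate. In Section~\ref{sec:kernel} we keep the first $\O(\log\log k)$ layers and replace all the others by a gadget.

\section{Specific notations and observations}

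Logarithms are in base two, and $[n]=\{1,\dots,n\}$. We write $u\to v$ when $uv$ is an arc. As in~\cite{BBT}, we describe a tournament by an ordering of its vertices and its \emph{backward arcs}, which are the arcs whose head comes before their tail. Two vertices are \emph{linked} if the arc between them is backward. A vertex has \emph{degree $(0,0)$} if it is linked to no vertex. The \emph{concatenation} of several tournaments places them one after the other and adds no backward arc.

\begin{observation}\label{obs:triangle}
Three vertices $u<v<w$ form a triangle if and only if the set of linked pairs among them is $\{uw\}$ or $\{uv,vw\}$. In particular:
\begin{itemize}
\item if the ordering is cut into consecutive parts, a triangle meeting several parts has a backward arc between two different parts;
\item a triangle through a vertex $v$ of degree $(0,0)$ consists of $v$ and a backward arc with head before $v$ and tail after $v$.
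\end{itemize}
\end{observation}

\begin{observation}\label{obs:cover}
Let $\nu$ be a nonnegative weight function on a finite interval of integers, with total weight $w$, and let $\kappa>0$. The union of the subintervals $I$ with $|I|\le\kappa\nu(I)$ has size at most $2\kappa w$.
\end{observation}

Indeed, a minimal subfamily with the same union covers each integer at most twice.

Boolean circuits have fan-in two and may have \emph{auxiliary} input bits. A circuit \emph{accepts} a value of its other inputs if it outputs $1$ for some value of the auxiliary bits. Its size counts inputs and gates. A balanced tree of adders computes the sum of $n$ bits with $\O(n)$ gates. We also use the quasi-linear form of the Cook--Levin theorem.

\begin{theorem}[\cite{GS,PF}, see also~\cite{JMV}]\label{thm:cook}
There is an integer $c_0\ge1$ such that the following holds for every fixed algorithm on a random-access machine with words of $\O(\log n)$ bits. Given $n$ and an input length of at most $n$ words, one can build in time polynomial in $n$ a circuit of size $\O(n\log^{c_0}n)$ that accepts exactly the inputs of this length that the algorithm accepts within $n$ steps.
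\end{theorem}

\section{Layers and a generalised kernel in $\O(k^2)$ bits}\label{sec:layers}

\paragraph*{Definition of the layers.}
Let $(\T,k)$ be an instance. We greedily compute a maximal packing. If it has at least $k$ triangles, we output a fixed positive instance. Otherwise its vertex set $X$ has size at most $3k$, and $Y=V(\T)\setminus X$ induces a transitive tournament. For $y,y'\in Y$ we write $y<y'$ when $y\to y'$.

We now pick vertices of $Y$ in rounds $\ell=1,2,\dots$, never picking a vertex twice. In round $\ell$, each $x\in X$ in turn picks its smallest unpicked out-neighbour $a_\ell(x)$ in $Y$, and then its largest unpicked in-neighbour $b_\ell(x)$ in $Y$. A pick is skipped if there is no candidate. The \emph{layer} $Y_\ell$ is the set of vertices picked in round $\ell$, so $|Y_\ell|\le6k$.

This process can be read as an allocation of houses (the vertices of $Y$) to agents (two for each vertex of $X$). Corollary~\ref{cor:klogk} below is the analogue, for triangles, of the theorem of Asinowski, Keszegh and Miltzow~\cite{AKM} that the Pareto optimal allocations to $m$ agents use $\O(m\log m)$ houses altogether.

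\paragraph*{Restructuration lemmas.}
A packing $S$ is \emph{canonical} if the following holds whenever $x\in X$ and $y\in Y$ lie in the same triangle $\Delta$ of $S$.
\begin{itemize}
\item If $x\to y$, or if $\Delta$ has two vertices in $X$, then $V(S)$ contains every out-neighbour of $x$ in $Y$ that is smaller than $y$.
\item Otherwise, $V(S)$ contains every in-neighbour of $x$ in $Y$ that is larger than $y$.
\end{itemize}
A vertex of $V(S)\cap Y$ is \emph{left} if its in-neighbour in its triangle belongs to $X$, and \emph{right} otherwise.

\begin{lemma}\label{lem:canonical}
If $\T$ has a packing of size $k$, then it has a canonical packing of size $k$.
\end{lemma}

\begin{proof}
Choose a packing $S$ of size $k$ with as few vertices in $X$ as possible. Subject to this, minimize the sum of the ranks in $Y$ of the left vertices minus the sum of the ranks of the right vertices.

Consider a triangle $x\to y\to y'\to x$ of $S$ with $y,y'\in Y$. An unused out-neighbour $a<y$ of $x$ could replace $y$, and an unused in-neighbour $b>y'$ of $x$ could replace $y'$. Either change contradicts the second minimization.

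Now consider a triangle $x\to y\to x'\to x$ of $S$ with $x,x'\in X$ and $y\in Y$, and let $a<y$ be unused. If $x'\to a$, we could use the triangle $x'\to a\to y\to x'$ instead, which has fewer vertices in $X$. Hence $a\to x'$. If $x\to a$, then $a$ could replace $y$. So $a$ is an out-neighbour of neither $x$ nor $x'$.
\end{proof}

\begin{lemma}\label{lem:decay}
For every $\ell\ge0$, a canonical packing $S$ of size $k$ uses at most $2k/2^\ell$ vertices of $Y\setminus(Y_1\cup\dots\cup Y_\ell)$.
\end{lemma}

\begin{proof}
Let $u_\ell$ be the number of these vertices. Every triangle meets $X$, so $u_0\le2k$. Let $\ell\ge1$ and let $y$ be counted by $u_\ell$.

If $y$ is left, let $x$ be its in-neighbour in its triangle. Then $y$ was a candidate for $a_\ell(x)$. So $a_\ell(x)$ exists and is smaller than $y$, and it belongs to $V(S)$. If $y$ is right, its out-neighbour $x$ is the only vertex of $X$ in its triangle. In the same way, $b_\ell(x)$ exists and belongs to $V(S)$.

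Each $x$ has one out-neighbour and one in-neighbour in its triangle, so distinct vertices $y$ give distinct picks. Thus $u_\ell\le|V(S)\cap Y_\ell|=u_{\ell-1}-u_\ell$.
\end{proof}

Let $L=\lfloor\log k\rfloor+2$, so that $2k/2^L<1$.

\begin{corollary}\label{cor:klogk}
Every canonical packing of size $k$ lies in $X\cup Y_1\cup\dots\cup Y_L$. Deleting all other vertices gives an equivalent instance with $\O(k\log k)$ vertices.
\end{corollary}

In the rest of the paper we assume that these vertices have been deleted.

\paragraph*{Proof of the generalised kernel.}

\begin{theorem}\label{thm:bits}
\pb{} has a deterministic generalised kernel with $\O(k^2)$ bits.
\end{theorem}

\begin{proof}
Let $m_\ell=\lfloor4k/2^\ell\rfloor+1$. By Lemma~\ref{lem:decay}, a canonical packing of size $k$ uses fewer than $m_\ell$ vertices of $Y_\ell$. We define a subdigraph $D$ of $\T$. It has all arcs inside $X$ and inside $Y$. It has the arc between $x\in X$ and $y\in Y_\ell$ if $x$ has fewer than $m_\ell$ out-neighbours in $Y_\ell$ smaller than $y$, or fewer than $m_\ell$ in-neighbours in $Y_\ell$ larger than $y$. Every canonical packing of size $k$ is contained in $D$. Hence $D$ has $k$ disjoint triangles if and only if $\T$ does.

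To encode $D$ we write down $\T[X]$, using $\O(k^2)$ bits, and the layer of each vertex of $Y$ in increasing order, using $\O(kL\log L)$ bits. For each $x$ and $\ell$ we then list the $m_\ell$ smallest out-neighbours and the $m_\ell$ largest in-neighbours of $x$ in $Y_\ell$, or all of them if there are fewer. These lists determine which arcs between $x$ and $Y_\ell$ belong to $D$, and their directions.

If we code the gaps between consecutive elements in binary, a list takes $\O(m_\ell\log(12k/m_\ell))=\O(\ell m_\ell)$ bits. As $\sum_{\ell\le L}\ell m_\ell=\O(k)$, all lists together take $\O(k^2)$ bits.
\end{proof}

\section{A kernel in $\O(k\log\log k)$ vertices}\label{sec:kernel}

In this section $k$ is larger than a suitable absolute constant. For smaller $k$ we use Corollary~\ref{cor:klogk}. Let
\[
g=\lceil\log k\rceil^{c_0+2},\qquad
\ell_0=\lceil8\log g\rceil+1,\qquad
C=X\cup Y_1\cup\dots\cup Y_{\ell_0}.
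\]
The vertices of $C$ are \emph{core} vertices, and the others are \emph{outer} vertices. We have $|C|=\O(k\log\log k)$. By Lemma~\ref{lem:decay}, a canonical packing of size $k$ uses at most $k/g^8$ outer vertices.

We will build a tournament $G$ with a constant number of copies of each core vertex and only $o(k)$ further vertices. Some of these, the proxies, can stand for many different outer vertices. A circuit will check that the proxies are used consistently. A triangle of $G$ need not correspond to a triangle of $\T$. When it does not, it will give a backward arc of $\T$ that passes over many unused vertices, and such an arc can be completed into a cycle.

\subsection{Packings controlled by a circuit}

The next lemma combines the classical reduction to \textsc{3-Dimensional Matching}~\cite{GJ} with the way vertices of degree $(0,0)$ are used in the composition of~\cite{BBT}.

\begin{lemma}\label{lem:control}
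Let $G$ be a tournament with at least $3k$ vertices, and let $\Phi$ be a circuit that reads the indicator vector of a subset of $V(G)$. In polynomial time one can build a tournament with $\O(|V(G)|+|\Phi|)$ vertices that has a perfect packing if and only if $G$ has a packing $S$ of size $k$ such that $\Phi$ accepts $V(S)$.
\end{lemma}

\begin{proof}
We first build a tournament $H$ and a list of subsets of $V(H)$, called \emph{selectors}. A \emph{solution} removes one vertex for each selector, chosen in that selector and distinct for distinct selectors, so that the rest of $H$ has a perfect packing. The tournament $H$ is the concatenation of $G$ and some new triangles. In a solution, each new triangle is therefore removed entirely or not at all.

Using one variable for each input and each gate, write $\Phi$ as a CNF formula with $q$ clauses and total length $\O(|\Phi|)$. Let $u_v$ be the variable of $v\in V(G)$. For a variable $u$, let $m_u$ be its number of occurrences plus one. Create $2m_u$ triangles, arranged cyclically and labelled $u$ and $\neg u$ alternately. Each has one \emph{port} and two \emph{joints}. For each of the $2m_u$ consecutive pairs of triangles, add a selector made of one joint of each, using every joint once. A solution must then remove exactly the triangles of one of the two literals, which we regard as the true literal.

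Give each occurrence of a literal its own port with that label, and give each $v\in V(G)$ a further port $\pi_v$ labelled $u_v$. Add the following selectors:
\begin{itemize}
\item for each clause, the set of ports of its occurrences;
\item for each $v\in V(G)$, the set $\{v,\pi_v\}$;
\item $\sum_um_u-q-3k\ge0$ copies of the set of all ports other than the $\pi_v$.
\end{itemize}
In a solution every clause has a true literal, and $v$ stays if and only if $u_v$ is true. Exactly $\sum_um_u$ ports are removed, so exactly $3k$ vertices of $G$ stay. They form the vertex set of a packing as required. Conversely, such a packing and a corresponding satisfying assignment give a solution, in which the selectors of the last kind remove the remaining ports of true literals.

Let $n$ be the number of selectors. Append to $H$ first $n$ vertices of degree $(0,0)$, and then one vertex for each selector, linked exactly to the elements of that selector. By Observation~\ref{obs:triangle}, a triangle through one of the first $n$ new vertices consists of that vertex, a selector vertex and an element of this selector. All such triples are triangles. A perfect packing must contain $n$ of them, and these use all the selector vertices. So there is a perfect packing if and only if there is a solution.
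\end{proof}

\subsection{Long backward arcs}

We define an ordering $\sigma$ of $\T$. The outer vertices come in their transitive order, so no two of them are linked. Each core vertex is inserted at a place that minimizes the number of outer vertices linked to it. Core vertices inserted at the same place are ordered arbitrarily.

Choose a prime $p\ge40kL/g$ with $p=\O(kL/g)$. Add dummy outer vertices of degree $(0,0)$, split evenly between the two ends of $\sigma$, until there are exactly $gp$ outer vertices. Dummy vertices lie in no triangle. Cut $\sigma$ into $p$ consecutive \emph{cells}, each containing exactly $g$ outer vertices, and identify the cells with the integers $0,\dots,p-1$. We write $z(v)$ for the cell of $v$, and $o(z,i)$ for the $i$-th outer vertex of cell $z$. All non-dummy vertices lie in cells between $p/3$ and $2p/3$.

The ordering has the following property, familiar from median orders~\cite{HT}.

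\begin{observation}\label{obs:half}
For every vertex $v$ and every $m$ for which these vertices exist, at least half of the first $m$ outer vertices after $v$ are out-neighbours of $v$. Likewise, at least half of the last $m$ outer vertices before $v$ are in-neighbours of $v$.
\end{observation}

For an outer vertex this is clear. If it failed for a core vertex, moving that vertex past the $m$ outer vertices would decrease its number of links. Adding the dummy vertices preserves the property.

Let $\mu$ assign a nonnegative integer to each cell. An interval $I$ of cells is \emph{heavy} if $|I|\le4\mu(I)$. A cell is \emph{free} if it lies in no heavy interval. In particular, a cell of positive weight is not free. A \emph{run} is a maximal interval of cells that are not free. The \emph{range} of a backward arc is the interval of cells from the cell of its head to the cell of its tail, both included. The arc is \emph{long} if its range contains a free cell.

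\begin{lemma}\label{lem:long}
Let $A$ be a set of vertex-disjoint long arcs, and let $R$ be a set of outer vertices containing all their outer ends. Suppose that each cell $z$ contains at most $\mu(z)$ core ends of arcs of $A$ and at most $\mu(z)+1$ vertices of $R$. Then $\T$ has a packing of size $|A|$ that uses only ends of arcs of $A$ and outer vertices not in $R$.
\end{lemma}

\begin{proof}
We treat the arcs by nondecreasing size of range, and give each of them two new outer vertices outside $R$, taken between its ends. Consider an arc $v\to u$ with range $I$, and let $n=|I|$. The arc has a core end and $I$ is not heavy, so $n>4\mu(I)\ge4$.

At least $(n-2)g\ge2\lceil ng/4\rceil$ outer vertices lie strictly between $u$ and $v$. By Observation~\ref{obs:half}, the first $\lceil ng/4\rceil$ of them include at least $ng/8$ out-neighbours of $u$. The last $\lceil ng/4\rceil$ include at least $ng/8$ in-neighbours of $v$.

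At most $\mu(I)+n\le2n$ of these vertices belong to $R$. An earlier arc that received a vertex in $I$ has its range in the interval $I'$ of cells at distance at most $n$ from $I$. Since $I'$ contains a free cell, $\mu(I')<3n/4$. Each such arc has a core end in $I'$, so these arcs received fewer than $2n$ vertices in all.

As $ng/8>4n$, we can choose new vertices $a<b$ outside $R$ with $u\to a$ and $b\to v$. Then $u\to a\to b\to v\to u$ is a cycle. The cycles obtained in this way are disjoint, and the vertex set of each contains a triangle.
\end{proof}

\subsection{The reduction}

\paragraph*{Definition of the random choices.}
We make three independent kinds of choices.

\emph{Bundles.} For all $i,j\in[g]$, choose $\alpha_{i,j}\in[p-1]$ uniformly and independently. Partition the cells $z$ according to the value of $\lfloor(\alpha_{i,j}z\bmod p)/g^3\rfloor$, and call the parts the \emph{$(i,j)$-bundles}. There are $\lceil p/g^3\rceil$ of them, each with at most $g^3$ cells. For $z\ne z'$, the residue $\alpha_{i,j}(z-z')$ is uniform among the nonzero residues. Hence
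\begin{equation}\label{eq:hash}
\Pr[z\text{ and }z'\text{ lie in the same $(i,j)$-bundle}]\le\frac{2g^3}{p-1}.
\end{equation}

\emph{Shifts.} Let $N=\lceil p/g^4\rceil$. For $0\le s<g^4$, \emph{segment} $s$ is the set $I_s$ of cells $z$ with $sN\le z<(s+2)N$. Each cell lies in at most two segments. Choose $\beta_s\in\{0,\dots,N-1\}$ uniformly and independently, and let $\varphi_s(z)=z-sN+\beta_s$ for $z\in I_s$. The values of $\varphi_s$ lie in $\{0,\dots,3N-1\}$, whose elements we call \emph{offsets}.

\emph{Servers.} Let $t=\lceil3\log k/\log g\rceil$, and call the elements of $[g^2]$ \emph{servers}. We need, for each segment $s$, a set $\Gamma(s)$ of at most nine servers such that
\begin{equation}\label{eq:expand}
\Bigl|\bigcup_{s\in A}\Gamma(s)\Bigr|\ge2|A|\qquad\text{for every set $A$ of at most $2t$ segments.}
\end{equation}
Draw nine servers for each segment, uniformly and independently. Since $4t\le g$, the probability that~\eqref{eq:expand} fails for some set of size $a\le 2t$ is at most $g^{4a}g^{4a}(2a/g^2)^{9a}\le g^{-a}$. So~\eqref{eq:expand} holds with probability at least $1/2$. It can be tested in polynomial time, because $g^{8t}=k^{\O(1)}$. We make up to $k$ attempts, and output a fixed negative instance if all of them fail.

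We use~\eqref{eq:expand} through the following lemma. It is a form of the online matching theorem of Feldman, Friedman and Pippenger~\cite{FFP}, whose argument is recalled in Appendix~\ref{app:ffp}.

\begin{lemma}\label{lem:ffp}
Assume~\eqref{eq:expand}. Consider a finite family of intervals of offsets, each attached to a segment. Suppose that intervals attached to the same segment are disjoint, and that no offset lies in more than $t$ intervals. Then each interval can be given a server in $\Gamma(s)$, where $s$ is its segment, so that intersecting intervals get different servers.
\end{lemma}

\paragraph*{Definition of the tournament.}
A \emph{radius} is one of the numbers $1,2,4,\dots,2^{\lceil\log p\rceil}$. There are at most $g$ radii. Let $G$ be the concatenation of the following tournaments.

\begin{description}
\item[$G_0$ (triangles in the core).] This is a copy of $\T[C]$.

\item[$G_1$ (long arcs in the core).] Take a copy of $\T[C]$ ordered by $\sigma$. For each cell $z$, insert a vertex $\lambda_z$ of degree $(0,0)$ after the copies from cells $\le z$ and before the copies from cells $>z$.

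\item[$G_2$ (long arcs with an outer end).] First come copies of the core vertices, then $p$ vertices of degree $(0,0)$, and then the \emph{bundle proxies}. There is one bundle proxy $(i,j,B,\rho)$ for all $i,j\in[g]$, every $(i,j)$-bundle $B$ and every radius $\rho$. It is linked to the copy of $v$ if there is a cell $z\in B$ such that $|z-z(v)|\ge\rho$ and $v$ is linked to $o(z,i)$ in $\T$. There are no other links.

\item[$F_\gamma$, for each server $\gamma$ (local triangles).] There is a copy $(v,s)$ of the core vertex $v$ for every segment $s$ with $z(v)\in I_s$ and $\gamma\in\Gamma(s)$. Its \emph{key} is $(\varphi_s(z(v)),h+\frac12)$, where $h$ is the number of outer vertices before $v$ in its cell. There is also a \emph{local proxy} $(\tau,i,\rho)$, with key $(\tau,i)$, for every offset $\tau$, every $i\in[g]$ and every radius $\rho$. The first coordinate of the key is the offset of the vertex.

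The vertices are ordered lexicographically by key. Ties between copies with the same $s$ are broken as in $\sigma$, and other ties arbitrarily. The links are exactly the following:
\begin{itemize}
\item $(v,s)$ and $(v',s)$, if $v$ and $v'$ are linked in $\T$;
\item $(v,s)$ and $(\varphi_s(z),i,\rho)$, if $z\in I_s$, $|z-z(v)|<\rho$ and $v$ is linked to $o(z,i)$ in $\T$.
\end{itemize}
\end{description}

Each core vertex has at most $3+2\cdot9=21$ copies. There are at most $g^2\cdot\lceil p/g^3\rceil\cdot g=\O(p)$ bundle proxies and at most $g^2\cdot3N\cdot g\cdot g=\O(p)$ local proxies. Hence $|V(G)|=\O(|C|+p)$.

\paragraph*{Definition of the circuit.}
Consider a set $E\subseteq V(G)$, whose vertices we call \emph{selected}. A \emph{certificate} for $E$ consists of:
\begin{itemize}
\item a weight $\mu(z)\in\{0,\dots,3k\}$ for each cell, which defines the free cells and the runs;
\item for each selected proxy, an outer vertex called its \emph{name};
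\item a family of disjoint nonempty intervals of cells, called \emph{windows}. Each window $Q$ has a label $(s,\gamma)$ with $Q\subseteq I_s$ and $\gamma\in\Gamma(s)$. Its \emph{image} is $\varphi_s(Q)$.
\end{itemize}
The set $E$ is \emph{valid} if it has a certificate satisfying the following conditions.
\begin{enumerate}
\item[(C1)] No core vertex has two selected copies.
\item[(C2)] The names are distinct. For each cell $z$, the number of names in $z$ plus the number of core vertices of $z$ with a selected copy outside $G_0$ is at most $\mu(z)$.
\item[(C3)] If a selected proxy has radius $\rho$ and name $y$, the run containing $z(y)$ has at most $\rho$ cells.
\item[(C4)] If $\lambda_z$ is selected, then $z$ is free.
\item[(C5)] The name of a selected bundle proxy $(i,j,B,\rho)$ is $o(z,i)$ for some $z\in B$. Every cell of $B\setminus\{z\}$ is free and lies in the bundle of no other selected proxy.
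\item[(C6)] There is a free cell between any two windows. Windows with the same server have disjoint images.
\item[(C7)] For each selected copy $(v,s)$ in $F_\gamma$, the cell $z(v)$ lies in a window labelled $(s,\gamma)$. Each selected local proxy $(\tau,i,\rho)$ in $F_\gamma$ has a name $o(z,i)$ such that, for some window labelled $(s,\gamma)$, the window contains all integers from $z-\rho+1$ to $z+\rho-1$ and $\varphi_s(z)=\tau$.
\end{enumerate}

\begin{lemma}\label{lem:circuit}
One can build in polynomial time a circuit $\Phi$ of size $\O(|C|+k)$ that accepts exactly the valid sets.
\end{lemma}

\begin{proof}
Condition (C1) takes $\O(1)$ gates for each core vertex. For each cell $z$, the circuit also counts the selected copies of core vertices of $z$. It does so separately for $G_1$, for $G_2$, and for each of the at most $18$ pairs $(s,\gamma)$ with $z\in I_s$ and $\gamma\in\Gamma(s)$. This takes $\O(|C|+p\log k)$ gates.

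The other conditions depend only on these counts, on the bits of the $\O(p)$ vertices that are not copies, on the certificate, and on the parameters and random choices. The certificate is given by auxiliary bits, and the parameters and random choices are hard-wired. Together these data occupy $\O(p)$ words of $\O(\log p)$ bits.

A random-access machine checks (C2)--(C7) in time $\O(p\log p)$, as follows. Let $f(a)=4\sum_{z<a}\mu(z)-a$ for $0\le a\le p$. A cell $z$ is free if and only if $\max_{b>z}f(b)<\min_{a\le z}f(a)$, so a few scans find the free cells and the runs. For (C5), the machine lists the cells of each selected bundle using the inverse of $\alpha_{i,j}$ modulo $p$. It marks those other than the cell of the name, and rejects as soon as it meets one that is not free or is already marked. Thus it makes at most $p$ marks. This suffices because, by (C2), the cell of a name is never free. The remaining checks are done by sorting and by table lookups.

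By Theorem~\ref{thm:cook}, this computation gives a circuit of size $\O(p\log^{c_0+1}k)$. This is $\O(k)$, since $p=\O(k\log k/g)$.
\end{proof}

\paragraph*{Proof of the reduction.}
The first direction holds whatever the random choices.

\begin{lemma}\label{lem:sound}
If $G$ has a packing $S'$ of size $k$ such that $V(S')$ is valid, then $\T$ has a packing of size $k$.
\end{lemma}

\begin{proof}
Fix a certificate. A selected copy \emph{owns} its core vertex, and a selected local proxy owns its name. A selected bundle proxy $(i,j,B,\rho)$ owns all the vertices $o(z,i)$ with $z\in B$.

Names lie in cells that are not free. By (C5), all other owned outer vertices lie in free cells, at most one in each. With (C1) and (C2), this shows that no vertex has two owners. It also shows that the set $R$ of owned outer vertices has at most $\mu(z)+1$ elements in each cell $z$. By (C3) we have the following fact.
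\begin{quote}
$(*)$ If $y$ is the name of a proxy of radius $\rho$, and $v$ is linked to $y$ with $|z(v)-z(y)|\ge\rho$, then the arc between $v$ and $y$ is long.
\end{quote}

We claim that for every $\Delta\in S'$, the vertices owned by the vertices of $\Delta$ contain a triangle of $\T$ or both ends of a long arc.

\emph{Case 1: $\Delta$ lies in $G_0$ or $G_1$.} If $\Delta$ consists of copies, it is a copy of a triangle. Otherwise it contains some $\lambda_z$. Its other two vertices are then copies of the ends of a backward arc whose range contains $z$. This arc is long by (C4).

\emph{Case 2: $\Delta$ lies in $G_2$.} The triangle has a backward arc, so it contains a proxy $(i,j,B,\rho)$ linked to the copy of some $v$. Thus $v$ is linked to $o(z,i)$ for some $z\in B$ with $|z-z(v)|\ge\rho$. If $o(z,i)$ is the name of the proxy, this arc is long by $(*)$. Otherwise $z$ is free, and the arc is long again.

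\emph{Case 3: $\Delta$ lies in $F_\gamma$.} Condition (C7) associates with each selected vertex of $F_\gamma$ a window whose image contains its offset. These images are disjoint by (C6). Hence the windows cut the selected vertices of $F_\gamma$ into consecutive parts.

Suppose first that $\Delta$ meets several parts. By Observation~\ref{obs:triangle}, it has a backward arc between two parts. A selected proxy $(\tau,i,\rho)$ is linked only to vertices whose offsets differ from $\tau$ by less than $\rho$, and by (C7) these offsets lie in the image of its own window. So the arc joins two copies. Their core vertices are linked in $\T$ and lie in different windows. By (C6) they form a long arc.

Suppose now that all three vertices have the same window. They are then ordered as the vertices they own are ordered in $\sigma$. If the linked pairs are also the same, the owned vertices form a triangle. By the definition of $F_\gamma$, the only possible difference is that a core vertex $v$ is linked in $\T$ to the name $y$ of a proxy of radius $\rho\le|z(v)-z(y)|$. Then $(*)$ gives a long arc. This proves the claim.

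We obtain $k$ vertex-disjoint triangles and long arcs of $\T$. The core ends of the arcs have selected copies outside $G_0$, so by (C2) each cell $z$ contains at most $\mu(z)$ of them. Lemma~\ref{lem:long} replaces the arcs by triangles, adding only outer vertices that have no owner. This gives a packing of size $k$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $\T$ has a packing of size $k$ and that~\eqref{eq:expand} holds. With probability at least $1-2/k^2$ over the bundles and the shifts, $G$ has a packing $S'$ of size $k$ such that $V(S')$ is valid.
\end{lemma}

\begin{proof}
Fix a canonical packing $S$ of size $k$, independently of the random choices. A triangle of $S$ is \emph{exceptional} if it has an outer vertex. The number $r$ of exceptional triangles satisfies
\[
r\le k/g^8\le p/g^7.
\]

\emph{Weights and windows.} Let $\mu(z)$ be the number of vertices of exceptional triangles in cell $z$. Let $Z_0$ be the set of cells that are not free, and let $Z$ be the union of the intervals $I$ with $|I|\le5|I\cap Z_0|$. Then $Z_0\subseteq Z$. Observation~\ref{obs:cover} gives $|Z_0|\le24r$ and $|Z|\le240r\le N$.

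The windows are the maximal intervals of $Z$. Any two of them are separated by a cell outside $Z$, which is free. We attach each window $Q$ to the segment $s=\lfloor(\min Q)/N\rfloor$. Since $|Q|\le N$, we have $Q\subseteq I_s$.

For an outer vertex $y\in V(S)$, let $J$ be the run containing $z(y)$, and let $\rho(y)$ be the smallest radius that is at least $|J|$. Thus $\rho(y)<2|J|$. Extend $J$ by $2|J|$ cells on each side. This is possible because $p/3\le z(y)\le2p/3$ and $|J|\le24r$. The extended interval has $5|J|$ cells, so it lies in $Z$. Consequently,
\begin{equation}\label{eq:ball}
\text{the window of $z(y)$ contains all integers at distance less than $\rho(y)$ from $z(y)$.}
\end{equation}

We divide the exceptional triangles into three types.
\begin{itemize}
\item \emph{Type A:} some backward arc of the triangle joins an outer vertex $y$ and a core vertex $v$ with $|z(y)-z(v)|\ge\rho(y)$.
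\item \emph{Type B:} the triangle is not of type A, and it has a backward arc between two core vertices whose range is not contained in $Z$.
\item \emph{Type C:} all other exceptional triangles.
\end{itemize}
In each triangle of type A or B we fix one such arc. Nothing so far depends on the random choices. We now give each triangle of $S$ a triangle of $G$. A triangle that is not exceptional gets its copy in $G_0$.

\emph{Type A.} We look for a bundle for the outer end of each fixed arc. Go through the pairs $(i,j)$ in a fixed order. At step $(i,j)$, each such end $y=o(z,i)$ that has no bundle yet examines the $(i,j)$-bundle $B$ containing $z$. It takes $B$ if $B\setminus\{z\}$ avoids $Z_0$ and all bundles taken at earlier steps.

The ends examined at one step lie in distinct cells of $Z_0$. So the bundles taken at that step are distinct parts of one partition, and are disjoint. Each bundle taken meets $Z_0$ only in the cell of its end. It follows that every other cell of a taken bundle is free and belongs to the bundle of no other end.

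Given the earlier steps, at most $24r+rg^3\le2rg^3$ cells must be avoided. By~\eqref{eq:hash}, an attempt fails with probability at most $4rg^6/(p-1)\le1/2$. Each end has $g$ attempts. So all ends get a bundle, except with probability at most $r2^{-g}\le k^{-2}$.

Suppose that $y$ takes $B$ at step $(i,j)$, and let $v$ be the core end of its arc. We use the triangle of $G_2$ formed by the copy of $v$, an unused vertex of the middle block, and the proxy $(i,j,B,\rho(y))$, which we name $y$. Condition (C5) holds.

\emph{Type B.} We claim that the fixed arcs can be given distinct free cells in their ranges. Take any subfamily of these arcs, and let $U$ be a maximal interval in the union of their ranges. Then $U$ contains a cell outside $Z$. Therefore $U$ is not heavy and $|U\cap Z_0|<|U|/5$. So $U$ contains at most $\mu(U)<|U|/4$ of the arcs, and more than $4|U|/5$ free cells. Summing over $U$ gives Hall's condition, and the claim follows.

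The ends of an arc lie in cells that are not free. Hence the cell $z$ given to the arc lies strictly between their cells. We use the triangle of $G_1$ formed by $\lambda_z$ and the copies of the two ends. Condition (C4) holds.

\emph{Type C.} We first give servers to the windows. Fix an offset $\tau$, and let $w_s$ be the total size of the windows attached to segment $s$. The probability that $\tau$ lies in the image of one of these windows is at most $w_s/N$. These events are independent for different segments, and
\[
\sum_s\frac{w_s}{N}\le\frac{240r}{N}\le\frac{240}{g^3}\le\frac1g.
\]
So the probability that at least $t$ of them occur is at most $g^{-t}\le k^{-3}$. There are $3N\le k$ offsets, and windows attached to the same segment have disjoint images. Except with probability at most $k^{-2}$, Lemma~\ref{lem:ffp} therefore applies to the images. It gives labels satisfying (C6).

Let $\Delta$ be of type C. The range of each of its backward arcs lies in a window. For an arc between core vertices this holds because $\Delta$ is not of type B. For an arc with an outer end it follows from~\eqref{eq:ball}, because $\Delta$ is not of type A. By Observation~\ref{obs:triangle}, all of $\Delta$ lies in one window. Let $(s,\gamma)$ be its label.

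In $F_\gamma$, replace each core vertex $v$ of $\Delta$ by $(v,s)$, and each outer vertex $y=o(z,i)$ by the proxy $(\varphi_s(z),i,\rho(y))$, which we name $y$. This preserves the order of the three vertices. It also preserves their links, since $\Delta$ is not of type A. So we obtain a triangle. Distinct outer vertices get distinct proxies by (C6), and (C7) follows from~\eqref{eq:ball}.

The $k$ triangles chosen in $G$ are disjoint. Each vertex of $V(S)$ is represented by at most one selected copy or name, and only exceptional triangles are represented outside $G_0$. So (C1) and (C2) hold. Condition (C3) holds by the choice of $\rho(y)$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that maps any instance $(\T,k)$ of \pb{} to an instance $(\T',k')$ of \pb{} in which both $|V(\T')|$ and $k'$ are $\O(k\log\log k)$. If $(\T,k)$ is negative, then $(\T',k')$ is always negative. If $(\T,k)$ is positive, then $(\T',k')$ is positive with probability at least $1-1/k$.
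\end{theorem}

\begin{proof}
Build $G$ and the circuit $\Phi$ of Lemma~\ref{lem:circuit}. If $G$ has fewer than $3k$ vertices, it has no packing of size $k$, and we output a fixed negative instance. Otherwise let $\T'$ be the tournament given by Lemma~\ref{lem:control}, and let $k'=\lceil|V(\T')|/3\rceil$. Then
\[
|V(\T')|=\O(|C|+k)=\O(k\log\log k).
\]
The output is positive exactly when $G$ has a packing of size $k$ whose vertex set is valid. By Lemma~\ref{lem:sound}, this never happens for a negative input. By Lemma~\ref{lem:complete}, a positive input gives a negative output with probability at most $2/k^2+2^{-k}$, where the last term accounts for the choice of $\Gamma$.

If only random bits are available, we draw each uniform value by rejection sampling with at most $k$ trials, and output a negative instance if all of them fail. This adds $k^{\O(1)}2^{-k}$ to the error, which remains below $1/k$.
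\end{proof}

\section{Conclusion and open questions}

The question of~\cite{BBT}, whether \pb{} has a kernel with $\O(k)$ vertices, remains open. Theorem~\ref{thm:main} comes within a factor $\log\log k$ of it, with one-sided error. Theorem~\ref{thm:bits} shows that the compression to $\O(k^2)$ bits that such a kernel would imply does exist. Hence no lower bound on the number of bits of a generalised kernel can rule it out.

The factor $\log\log k$ comes only from the size of the core. The bundles and the circuit both need the solution to use a polylogarithmically small fraction of the outer vertices, and each layer only halves our bound on this fraction. A linear kernel along these lines would need a gadget that works when the fraction is a small constant. It would also be interesting to make Theorem~\ref{thm:main} deterministic. Our random choices are good for one fixed solution, but they need not be good for all candidate solutions at once.

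\appendix

\section{Definitions}\label{app:def}

A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that maps each instance with parameter $k$ to an equivalent instance of the same problem, whose size and parameter are bounded by a function of $k$. In a \emph{generalised kernel}, the output may be an instance of another fixed problem. In Theorem~\ref{thm:bits}, that problem is triangle packing in a digraph given by the encoding described in the proof. A \emph{randomized kernel} always respects the size bound, but its output is only required to be equivalent to the input with a stated probability.

\section{Assigning servers to intervals}\label{app:ffp}

\begin{proof}[Proof of Lemma~\ref{lem:ffp}]
We scan the offsets in increasing order. At each offset, we first release the servers of the intervals that ended earlier. We then serve, one at a time, the intervals that start there. Let $P$ be the set of segments currently served and $B$ the set of their servers, so that $|P|=|B|\le t$. For a set $A$ of segments, let $\Gamma(A)=\bigcup_{s\in A}\Gamma(s)$ and
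\[
d(A)=|\Gamma(A)\setminus B|-|A\setminus P|.
\]
We maintain $d(A)\ge0$ for all $A$ with $|A|\le2t$. This holds initially by~\eqref{eq:expand}. Releasing the server of a segment $s$ leaves $d(A)$ unchanged if $s\in A$, and does not decrease it otherwise.

Call $A$ \emph{tight} if $|A|\le2t$ and $d(A)=0$. By~\eqref{eq:expand}, a tight set satisfies $0\ge2|A|-t-|A|$, so it has at most $t$ elements. The union of two tight sets therefore has at most $2t$ elements. Since $d$ is submodular, the invariant implies that this union is tight.

Suppose that an interval attached to $s$ starts. Intervals attached to $s$ are disjoint, so $s\notin P$. Let $K$ be the union of all tight sets that do not contain $s$. Then $K$ is tight and $|K\cup\{s\}|\le t+1\le2t$. From $d(K\cup\{s\})\ge0=d(K)$ we get a server $\gamma\in\Gamma(s)\setminus(B\cup\Gamma(K))$, and we give it to the interval.

If $s\in A$, then $d(A)$ does not change. If $s\notin A$, then $d(A)$ drops by one when $\gamma\in\Gamma(A)$ and is unchanged otherwise. When it drops, $A\not\subseteq K$, so $A$ was not tight. The invariant is thus preserved.
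\end{proof}

\end{document}
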